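\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}
\title{Multi-marginal optimal transport on Riemannian manifolds without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Kim and Pass: on a Riemannian manifold, the multi-marginal transport problem with the barycentric cost has a unique solution, induced by a map, as soon as the first marginal is absolutely continuous. The proof uses no Kantorovich potentials, no theorem on almost everywhere differentiation and no information about the cut locus. The points where mass could split are covered by countably many compact sets, and each of these is null because it is disjoint from its small translates along a flow.
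\end{abstract}

\section{Introduction}
This paper concerns optimal transport between $m\ge2$ compactly supported Borel probability measures $\mu_1,\dots,\mu_m$ on a smooth, connected, complete Riemannian manifold $M$ without boundary. For a continuous cost $c:M^m\to\mathbb R$, the Monge problem asks for the minimum of
\begin{equation}\tag{\textbf{M}}\label{M}
\int_M c(x_1,F_2(x_1),\dots,F_m(x_1))\,d\mu_1(x_1)
\end{equation}
over Borel maps $F_i:M\to M$ with $(F_i)_\#\mu_1=\mu_i$. The Kantorovich problem asks for the minimum of
\begin{equation}\tag{\textbf{K}}\label{K}
\int_{M^m}c\,d\gamma
\end{equation}
over all \emph{plans}, that is, probability measures $\gamma$ on $M^m$ with marginals $\mu_1,\dots,\mu_m$. Plans form a weakly compact set, so an optimal plan exists. Each competitor $F=(F_2,\dots,F_m)$ in \eqref{M} gives a plan $(Id,F)_\#\mu_1$ of the same cost.

For two marginals and the squared distance, \eqref{M} was solved by Brenier \cite{B} on $\mathbb R^n$ and by McCann \cite{Mc} on manifolds. Gangbo and \'Swi\c{e}ch \cite{GS} treated several marginals on $\mathbb R^n$. Kim and Pass \cite{KP} unified these existence and uniqueness results by means of the cost
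\begin{equation}\label{cost}
c(x_1,\dots,x_m)=\inf_{y\in M}\sum_{j=1}^m\frac{d^2}{2}(x_j,y),
\end{equation}
where $d$ is the Riemannian distance. A minimizing $y$ is called a \emph{barycenter} of the tuple $x=(x_1,\dots,x_m)$. Our purpose is to give a simpler proof of their main theorem. They state it for compact $M$; completeness is enough for the argument below.

\begin{theorem}[Kim--Pass]\label{main}
Let $c$ be the cost \eqref{cost}, and let $\mu_1$ be absolutely continuous in local coordinates. Then \eqref{K} has exactly one solution, and this solution has the form $(Id,F_2,\dots,F_m)_\#\mu_1$. The tuple $(F_2,\dots,F_m)$ solves \eqref{M}, and any other solution of \eqref{M} agrees with it $\mu_1$-almost everywhere.
\end{theorem}

The proof in \cite{KP} shows that, along an optimal plan, $x_1$ determines the barycenter $y$, and $y$ determines $x$. It relies on the existence of $c$-conjugate solutions to the multi-marginal dual problem, on Rademacher's theorem, on differentiability properties of $c$, and on second order estimates at the cut locus from \cite{CMS}. The simplest later proof we know is obtained from \cite[Theorems 3.1 and 5.1]{KP2}. There semiconcavity takes the place of the cut locus analysis (see also \cite{J,L}), but one still has to construct dual potentials and differentiate them almost everywhere. One can instead prove that the Wasserstein barycenter of the $\mu_i$ is absolutely continuous and then invoke the two marginal theory; see \cite{KP3,Ma} for absolute continuity on manifolds, and \cite{BFR} for this strategy on $\mathbb R^n$. An approach to RCD spaces through gradient flows of the entropy is developed in \cite{HLZ}.

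We keep the two steps of Kim and Pass, but derive both from two elementary facts. Exchanging an entry between two optimal tuples cannot lower their total cost, and the first variation formula bounds $d^2$ from above. No dual problem appears and $c$ is never differentiated. We use neither Rademacher's theorem nor Lebesgue's density theorem, and we quote no result on optimal transport beyond the existence of an optimal plan. In particular, the existence and uniqueness part of McCann's theorem is not assumed; it is proved along the way, as the case $m=2$.

The main change is Lemma \ref{first}, which replaces everything involving potentials. It belongs to the same family as the almost everywhere single-valuedness of monotone maps \cite{Z,GM}. For two marginals, Champion and De Pascale \cite{CD} already deduced the graph property from monotonicity alone, using density points. Gigli \cite{G} and Cavalletti and Huesmann \cite{CH} did so by contracting sets along geodesics and using volume estimates to force an overlap. We also use an overlap, but we move a single set by the flow of a fixed smooth vector field, as in the proof of Poincar\'e's recurrence theorem, so that no volume estimate is needed. The other three lemmas are known in substance. Lemma \ref{exchange} is the usual $c$-monotonicity, as used in \cite{KP,KP2}, and Lemma \ref{variation} is the superdifferentiability of $d^2$ (see \cite[Proposition 6]{Mc} and \cite[Chapter 10]{V}). Lemma \ref{second} follows the exchange argument of \cite[Lemma 3.5]{KP}, with the cut locus avoided as in \cite{KP2}. We prove all four in full.

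Section 2 contains the exchange argument, and Section 3 draws the two consequences we need from it. Theorem \ref{main} is proved in Section 4. The last two sections are complements which the proof does not use: Section 5 recovers the link with Wasserstein barycenters, and Section 6 treats other functions of the distance.

\section{Monotonicity}
Write $h=d^2/2$ and $H(x,y)=\sum_j h(x_j,y)$, so that $c(x)=\inf_yH(x,y)$. Closed bounded subsets of $M$ are compact by the Hopf--Rinow theorem, so every tuple has a barycenter. The cost is continuous, because $\sqrt{2c}$ is the distance to the diagonal of $M^m$.

We treat all optimal plans at once. Let $S\subseteq\prod_j\spt\mu_j$ be the closure of the union of their supports, and put
\[
\Gamma=\{(x,y)\in S\times M:\ H(x,y)=c(x)\}.
\]
Both $S$ and $\Gamma$ are closed and bounded, hence compact. Given tuples $x,x'$ and an index $i$, we write $\tilde x,\tilde x'$ for the tuples obtained from $x,x'$ by exchanging their $i$-th entries.

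\begin{lemma}\label{exchange}
Let $(x,y),(x',y')\in\Gamma$. Then
\begin{equation}\label{mono}
h(x_1,y)+h(x_1',y')\le h(x_1',y)+h(x_1,y').
\end{equation}
If $y=y'$, then $y$ is also a barycenter of $\tilde x$, for every choice of $i$.
\end{lemma}

\begin{proof}
Fix $i$, and let $O\subseteq M^m\times M^m$ be the open set of pairs of tuples whose total cost is strictly lowered by the exchange. Draw two tuples independently from optimal plans $\gamma$ and $\gamma'$, and perform the exchange if the pair lies in $O$. For each $j$ the unordered pair of $j$-th entries is unchanged, so the average of the laws of the two resulting tuples is a plan. Its cost would be less than the minimum if $(\gamma\otimes\gamma')(O)>0$. Hence $O$ is null and, being open, misses $\spt\gamma\times\spt\gamma'$. As $\gamma,\gamma'$ were arbitrary, the open set $O$ misses $S\times S$. Therefore
\[
H(x,y)+H(x',y')=c(x)+c(x')\le c(\tilde x)+c(\tilde x')\le H(\tilde x,y)+H(\tilde x',y').
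\]
For $i=1$, cancelling the terms common to the two ends gives \eqref{mono}. If $y=y'$, the two ends are equal for every $i$, which forces $c(\tilde x)=H(\tilde x,y)$.
\end{proof}

\section{First variation and consequences of optimality}
We say that $v\in T_pM$ \emph{points to} $q$ if $\exp_pv=q$ and $|v|=d(p,q)$. Such a vector always exists; we never need it to be unique. Throughout, $\xi$ denotes a smooth, compactly supported vector field and $\phi_t$ its flow.

\begin{lemma}\label{variation}
If $v\in T_pM$ points to $q$, then, as $t\to0$,
\[
h(\phi_t(p),q)\le h(p,q)-t\langle\xi(p),v\rangle+o(|t|).
\]
For fixed $\xi$, the error term is uniform for $v$ in a compact subset of $TM$.
\end{lemma}

\begin{proof}
The curve $\sigma_t(s)=\phi_{(1-s)t}(\exp_p sv)$, $0\le s\le1$, joins $\phi_t(p)$ to $q$. Its energy $E(v,t)=\frac12\int_0^1|\dot\sigma_t|^2ds$ is therefore at least $h(\phi_t(p),q)$, with equality at $t=0$. Since $\sigma_0$ is a geodesic and the variation field is $J(s)=(1-s)\xi(\sigma_0(s))$,
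\[
\partial_tE(v,0)=\int_0^1\langle\nabla_sJ,\dot\sigma_0\rangle\,ds=\langle J,\dot\sigma_0\rangle\Big|_0^1=-\langle\xi(p),v\rangle.
\]
The formula for $E$ defines a smooth function on all of $TM\times\mathbb R$, so its first order expansion in $t$ is uniform on compact sets.
\end{proof}

The next lemma says that almost every $x_1$ determines the barycenter.

\begin{lemma}\label{first}
There is a Borel set $N\subseteq M$ of volume zero such that, if $(x,y),(x',y')\in\Gamma$ and $x_1=x_1'\notin N$, then $y=y'$.
\end{lemma}

\begin{proof}
Let $V\subseteq TM$ consist of all $v\in T_{x_1}M$ pointing to $y$, as $(x,y)$ ranges over $\Gamma$. It is compact because $\Gamma$ is. Given $\xi$ and numbers $a<b$, let $B(\xi,a,b)$ be the set of points $p$ at which $V$ contains both a vector with $\langle\xi(p),v\rangle\le a$ and a vector with $\langle\xi(p),v\rangle\ge b$. This set, $B$ for short, is the intersection of two projections of compact sets, so it is compact. We claim that it has volume zero.

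Suppose that $p$ and $p'=\phi_t(p)$ both lie in $B$, with $t>0$. Choose $v\in V$ at $p$ with $\langle\xi(p),v\rangle\ge b$, and $v'\in V$ at $p'$ with $\langle\xi(p'),v'\rangle\le a$. Put $y=\exp_pv$ and $y'=\exp_{p'}v'$. By \eqref{mono} and Lemma \ref{variation}, applied with the times $t$ and $-t$,
\[
0\le\big[h(p',y)-h(p,y)\big]+\big[h(p,y')-h(p',y')\big]\le-(b-a)t+o(t),
\]
uniformly in $v,v'\in V$. There is thus a $\delta>0$, independent of $p$, such that this cannot happen for $0<t<\delta$. It follows that the compact sets $\phi_t(B)$, $0\le t<\delta$, are pairwise disjoint. There are uncountably many values of $t$ and volume is $\sigma$-finite, so some $\phi_t(B)$ is null. As $\phi_t$ is a diffeomorphism, $B$ is null too.

Now fix finitely many fields $\xi$ which span the tangent space at every point of $\spt\mu_1$. Let $N$ be the union of the sets $B(\xi,a,b)$ over these fields and all rational $a<b$. Two distinct vectors of $V$ at a point $p$ have different inner products with one of the fields, which puts $p$ in $N$. So at $x_1\notin N$ there is at most one $v\in V$, and $y=\exp_{x_1}v=y'$.
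\end{proof}

In turn, the barycenter determines the whole tuple.

\begin{lemma}\label{second}
If $(x,y),(x',y)\in\Gamma$, then $x=x'$.
\end{lemma}

\begin{proof}
Choose $v_j,v_j'\in T_yM$ pointing to $x_j,x_j'$. Since $y$ is a barycenter of $x$, Lemma \ref{variation} gives
\[
0\le H(x,\phi_t(y))-H(x,y)\le-t\Big\langle\xi(y),\sum_jv_j\Big\rangle+o(|t|)
\]
for every $\xi$, and so $\sum_jv_j=0$. For each $i$, Lemma \ref{exchange} shows that $y$ is a barycenter of $\tilde x$, so in the same way $v_i'+\sum_{j\ne i}v_j=0$. Hence $v_i=v_i'$, and $x_i=\exp_yv_i=x_i'$.
\end{proof}

\section{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{main}]
Let $D=\{x_1:x\in S\}\setminus N$. This is a Borel set, and $\mu_1(D)=1$ because $S$ carries a plan and $\mu_1$ is absolutely continuous. By Lemmas \ref{first} and \ref{second}, each $p\in D$ is the first entry of exactly one tuple $(p,F(p))\in S$. The map $F=(F_2,\dots,F_m)$ is continuous on $D$: if $p_k\to p$ in $D$, then every limit point of $(p_k,F(p_k))$ in the compact set $S$ equals $(p,F(p))$. Extend $F$ to a Borel map by making it constant off $D$.

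Every optimal plan is concentrated on $S\cap(D\times M^{m-1})$, which is the graph of $F|_D$, and so equals $(Id,F)_\#\mu_1$. This proves the assertion about \eqref{K}, and shows that $F$ is admissible in \eqref{M}. Every competitor in \eqref{M} gives a plan of the same cost, so $F$ is a minimizer. If $F'$ is another, then $(Id,F')_\#\mu_1$ is an optimal plan. It is therefore concentrated on the graph of $F$, which means that $F'=F$ $\mu_1$-almost everywhere.
\end{proof}

\section{Connection with Wasserstein barycenters}
The factorization of $F$ into optimal maps \cite[Proposition 5.1]{KP} needs no potentials either. For $(x,y)\in\Gamma$, write $x_i=G_i(y)$ and, if $x_1\in D$, write $y=T(x_1)$. These maps are well defined by Lemmas \ref{second} and \ref{first}, and are continuous on their domains by the compactness argument just given. We have $F_i=G_i\circ T$ on $D$. Put $\nu=T_\#\mu_1$, and let $W_2$ denote the quadratic Wasserstein distance.

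\begin{proposition}
Under the hypotheses of Theorem \ref{main}, $\nu$ is the only probability measure minimizing $\rho\mapsto\sum_iW_2^2(\mu_i,\rho)$. For the cost $d^2$, the map $T$ is optimal from $\mu_1$ to $\nu$, and $G_i$ is optimal from $\nu$ to $\mu_i$.
\end{proposition}

\begin{proof}
We follow Carlier and Ekeland \cite{CE}; see also \cite{AC}. Let $\gamma$ be the optimal plan, and let $\rho$ make the sum finite. Draw $Y$ from $\rho$, and then draw each $X_i$, conditionally on $Y$, according to an optimal coupling of $\mu_i$ and $\rho$. With $X=(X_1,\dots,X_m)$,
\[
\frac12\sum_iW_2^2(\mu_i,\rho)=\mathbb E\,H(X,Y)\ge\mathbb E\,c(X)\ge\int c\,d\gamma.
\]
Equality throughout forces $(X,Y)\in\Gamma$ almost surely, hence $Y=T(X_1)$ and $\rho=\nu$. Conversely, the costs for $h$ of the couplings $(G_i,Id)_\#\nu$ add up to $\int c\,d\gamma$. So $\nu$ attains the lower bound, and each of these couplings is optimal. The first of them is $(Id,T)_\#\mu_1$.
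\end{proof}

\section{Other functions of the distance}
The same proof applies to costs of the form
\begin{equation}\label{fcost}
c(x_1,\dots,x_m)=\inf_{y\in M}\sum_{j=1}^mf_j(d(x_j,y)),
\end{equation}
for instance with $f_j(r)=\lambda_jr^{\alpha_j}$, where $\lambda_j>0$ and $\alpha_j>1$.

\begin{theorem}\label{extension}
Suppose that each $f_j:[0,\infty)\to\mathbb R$ is $C^1$ and strictly convex, with $f_j'(0)=0$. Then Theorem \ref{main} holds for the cost \eqref{fcost}.
\end{theorem}

\begin{proof}
Use $h_j=f_j\circ d$ in place of $h$ in the $j$-th term. Each $f_j$ increases to infinity, so the minimizers $y$ stay in a compact set when $x$ does. Hence $c$ is continuous, $\Gamma$ is compact, and the proof of Lemma \ref{exchange} is unchanged.

The function $v\mapsto f_j(|v|)$ is $C^1$ on $TM$. Its gradient along the fibers is $P_j(v)=f_j'(|v|)v/|v|$, with $P_j(0)=0$. The map $P_j$ is continuous, and it is injective because $f_j'$ is strictly increasing. In Lemma \ref{variation}, take $E(v,t)=\int_0^1f_j(|\dot\sigma_t|)\,ds$. This function is $C^1$, and by Jensen's inequality it is at least $h_j(\phi_t(p),q)$, with equality at $t=0$. As $P_j(\dot\sigma_0)$ is parallel along $\sigma_0$, we get $\partial_tE(v,0)=-\langle\xi(p),P_j(v)\rangle$. So Lemma \ref{variation} holds for $h_j$, with $P_j(v)$ in the inner product.

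In Lemma \ref{first}, use $P_1(v)$ in the inner products. In Lemma \ref{second}, the balance condition becomes $\sum_jP_j(v_j)=0$. Both lemmas follow by injectivity of the $P_j$, and Section 4 applies as written.
\end{proof}

\begin{remark}\upshape
The condition $f_j'(0)=0$ does not appear in Theorem 6.1 of the 2013 arXiv version of \cite{KP}, which allows all $C^2$, strictly increasing, strictly convex $f_j$. It cannot simply be dropped. Let $M$ be compact with diameter $R>0$, let $m=3$, and take $f_1(r)=f_3(r)=r^2$ and $f_2(r)=r^2+4Rr$. Since $d^2(p,\cdot)$ is $2R$-Lipschitz, $y=x_2$ is a minimizer in \eqref{fcost}, and $c(x)=d^2(x_1,x_2)+d^2(x_3,x_2)$. If $\mu_2$ is a Dirac mass and $\mu_1=\mu_3$ is the normalized volume, then every plan is optimal, and uniqueness fails.
\end{remark}

\end{document}
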